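\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{Axions, Black Holes and the Squeezing of Gravitons:\\ from Pair Production to Recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superradiant axionic clouds around black holes (BHs) have been proposed as sources of up to $10^6$--$10^7$ squeezed gravitons, created in pairs. We show that a much larger effect resides in the single-graviton annihilation line, usually treated as a coherent state. Each graviton kicks the BH, and the resulting displacement is recorded in the phase of later gravitons. For an isolated system in vacuum, we determine the largest squeezing parameter $r$ that this recoil guarantees independently of the initial centre-of-mass state. Over one half-life of the cloud, $\sinh r\simeq0.90\,a_\mu^{-13}$, whatever the cloud mass, where $a_\mu$ is the coupling of the gravitational atom. For $a_\mu=0.1$ this gives $r\simeq30.5$, with at least $8\times10^{25}$ gravitons in one mode on top of the coherent signal. In contrast, we prove that every squeezing parameter of the known pair-production kernel stays below $5\times10^{-7}$ for our benchmark cloud, at any lifetime. We also construct a sub-shot-noise observable that needs neither a linearisation nor a phase reference. Unobserved momentum loss puts a floor under the squeezed variance, which we estimate at $10^{-8}$ of the vacuum value for higher-order axion emission. The known obstacles to detection remain.
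\end{abstract}

\section{Introduction}

Gravitational waves (GW) are now observed routinely, but nothing in the data requires them to be quantised. Individual gravitons are extremely hard to detect~\cite{Dyson}, and detector clicks can be imitated by classical waves~\cite{Carney}. Attention has therefore turned to collective states, such as squeezed ones, whose fluctuations no classical ensemble reproduces. One must then ask whether any astrophysical system makes such states, and how strongly they are squeezed.

A concrete proposal was put forward by Dorlis, Mavromatos, Sarkar and Vlachos~\cite{DMSV} and reviewed in~\cite{Review}. In a superradiant cloud around a rotating BH, two axions can annihilate into two gravitons. This generates a multimode squeezing operator with kernel $\mathcal G_{IJ}$. For long-lived clouds these authors estimate $\sum_{IJ}|\mathcal G_{IJ}|^2\lesssim60$--$75$, and infer up to $10^6$--$10^7$ squeezed gravitons. The most recent account~\cite{DMS} retains this upper estimate, while stressing that the squeezing parameters of the individual modes have yet to be determined. Quadratic couplings to classical sources have been studied more generally in~\cite{Das}. They give squeezing of order $10^{-4}$ for GW150914~\cite{Kanno}, while about one per cent has been estimated for nonlinear ringdown~\cite{MW}.

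The far more frequent annihilation of two axions into \emph{one} graviton is set aside in~\cite{DMSV,Review,DMS}, because a linear coupling to a prescribed source produces a coherent state. Its effect on the internal state of the cloud was examined in~\cite{Fu}, on a fixed Kerr background. However, the position of the source is not prescribed. The BH and its cloud form a free body, which recoils against every quantum it emits, as an evaporating hole does~\cite{Page}.

In quantum optics such recoil is known to cause \emph{ponderomotive} squeezing~\cite{Fabre,Kimble}, which has been observed in light scattered by levitated particles~\cite{Levitated}. We borrow this mechanism, and the reduction to three angular modes, from that literature. Our contribution is to show that it squeezes the annihilation line, to find the optimal mode for a decaying cloud in closed form, and to control the nonlinear corrections. The result is a lower bound on the occupation of a single squeezed mode, which for a standard cloud lies more than eighteen orders of magnitude above the earlier upper estimate for all modes together.

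The article is organised as follows. In section~\ref{sec:model} we describe the cloud and its recoil. In section~\ref{sec:r} we calculate the squeezing parameter. In section~\ref{sec:count} we show that the radiation is non-classical even if its phase is unknown. Section~\ref{sec:noise} discusses corrections, noise and detection, and section~\ref{sec:concl} contains our conclusions. Appendix~\ref{app:pair} bounds the pair-production kernel, and Appendix~\ref{app:lin} bounds the error of the linearisation used in section~\ref{sec:r}. We set $\hbar=c=1$ and $\kappa^2=8\pi G$.

\section{Superradiant axionic clouds and the recoil of the black hole}\label{sec:model}

Consider a BH of mass $\mathcal M$, with $N_{2p}$ axions of mass $\mu_b$ in the state
\begin{equation}\label{psi}
\Psi_{2p}=\frac{(x+iy)\,e^{-|\vec x|/2r_0}}{8\sqrt\pi\,r_0^{5/2}},\qquad r_0=\frac1{a_\mu\mu_b},\qquad a_\mu=G\mathcal M\mu_b\ll1 .
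\end{equation}
We write $\epsilon=N_{2p}\mu_b/\mathcal M\ll1$ for the initial mass fraction of the cloud. Our benchmark is $a_\mu=0.1$ and $\epsilon=10^{-2}$. This corresponds to a loss of $0.1$ in the dimensionless BH spin, as in~\cite{DMSV}.

It is useful first to settle the size of the pair effect. The squeezing parameters of the individual modes are the Takagi singular values $r_\alpha$ of $\mathcal G$. We prove in Appendix~\ref{app:pair} that, for every duration $T$,
\begin{equation}\label{pairbound}
r_\alpha\le8\pi e^{-4}\,\epsilon\,a_\mu^4<\tfrac12\,\epsilon\,a_\mu^4 .
\end{equation}
For the benchmark, $r_\alpha<5\times10^{-7}$. The graviton number $\sum_\alpha\sinh^2r_\alpha$ then equals $\sum_\alpha r_\alpha^2=\sum_{IJ}|\mathcal G_{IJ}|^2$ to one part in $10^{13}$. A value of $75$ for this sum therefore means $75$ gravitons, with no exponential enhancement. The pairs leave the cloud, so a longer lifetime only populates more modes.

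We now turn to the annihilation line, of frequency $\omega=2\mu_b$. At leading order in $a_\mu$ its initial power is~\cite{Brito}
\begin{equation}
\mathcal P=\frac CG\,\epsilon^2a_\mu^{14},\qquad C=\frac{484+9\pi^2}{23040}\simeq0.0249 .
\end{equation}
The power is quadratic in the occupation number, and each graviton removes two axions. The graviton emission rate is thus
\begin{equation}\label{rate}
\Gamma(t)=\frac{\Gamma_0}{(1+t/\tau)^2},\qquad\Gamma_0\tau=\frac{N_{2p}}2,\qquad\mu_b\tau=\frac1{C\epsilon\,a_\mu^{13}},
\end{equation}
where $\tau$ is the half-life of the cloud.

At this order the background is spherical. A source bilinear in $\Psi_{2p}$ then radiates only in the even-parity harmonic with $\ell=m=2$. Its normalised helicity components, in the direction $\vec n=(\theta,\varphi)$, are
\begin{equation}\label{u}
u_\pm(\vec n)=\sqrt{\frac5{128\pi}}\,(1\pm n_z)^2e^{2i\varphi}.
\end{equation}
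We use the product $(\xi,\xi')=\sum_\pm\int d^2n\,\xi_\pm^\dagger\xi'_\pm$, and an overbar for averages with weight $|u_\pm|^2$. Summed over helicity, this weight is even under $\vec n\to-\vec n$. Elementary integration shows that $\overline{n_in_j}$ is diagonal, with
\begin{equation}\label{moments}
s^2\equiv\overline{n_z^2}=\frac{11}{21},\qquad\overline{n_x^2}=\overline{n_y^2}=\frac5{21},\qquad\overline{(\pm n_z)}=\frac23 ,
\end{equation}
where $\pm$ is the sign of the helicity.

Let $\vec R=(R_x,R_y,Z)$ and $\vec P$ be the position and momentum operators of the centre of mass of the whole system. Its mass is $\mathcal M$, up to relative corrections of order $\epsilon$. The linear coupling $\frac\kappa2\int h_{ij}T^{ij}$ now involves $T^{ij}(t,\vec x-\vec R)$. Hence the amplitude for emitting momentum $\omega\vec n$ acquires the factor $e^{-i\omega\vec n\cdot\vec R}$. This is required by translation invariance. The centre of mass does not radiate by itself; it only changes the phase of the radiation from the cloud.

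We make the rotating-wave approximation, as in~\cite{DMSV}, and the Markov approximation, as in~\cite{Fu}. Both are appropriate because $T$ greatly exceeds the light-crossing time of the cloud. The gravitons near the line are then described by operators $a_\pm(t,\vec n)$, with commutators that are delta functions in time, direction and helicity, and from which the carrier phase has been removed. Writing $a^\dagger[\xi]=\sum_\pm\int d^2n\,\xi_\pm a_\pm^\dagger$, and $a[\xi]$ for its adjoint, we have
\begin{equation}\label{H}
H=\frac{\vec P^{\,2}}{2\mathcal M}+i\big(a^\dagger[\beta]-a[\beta]\big),\qquad\beta=\sqrt{\Gamma(t)}\;u\;e^{-i\omega\vec n\cdot\vec R}.
\end{equation}
This Hamiltonian defines our model. As in~\cite{DMSV,Review}, the cloud is a classical pump, the system is isolated, and the incoming gravitons are in the vacuum. Replacing $\vec R$ by a fixed vector gives back the coherent state.

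The input--output equations~\cite{GC} that follow from \eqref{H} are
\begin{equation}\label{eom}
a_{\rm out}=a_{\rm in}+\beta(t),\qquad\mathcal M\ddot Z=-\omega\big(a_{\rm in}^\dagger[n_z\beta]+a_{\rm in}[n_z\beta]\big),
\end{equation}
and likewise for $R_x$ and $R_y$. There is no mean force, since $\overline{\vec n}=0$.

Let $|\psi\rangle$ be the initial state, purified if necessary, so that $a_{\rm in}|\psi\rangle=0$. We shall use the standard quantum It\^o rules~\cite{HP}. If $\xi(t)$ depends only on the system and on the input before time $t$, it commutes with $a_{\rm in}(t)$. The vector $\int dt\,a^\dagger_{\rm in}[\xi]|\psi\rangle$ is then orthogonal to $|\psi\rangle$, and
\begin{equation}\label{ito}
\Big\|\int dt\,a_{\rm in}^\dagger[\xi(t)]\,|\psi\rangle\Big\|^2=\int dt\,\langle(\xi,\xi)\rangle .
\end{equation}

\section{The squeezing parameter and its dependence on the axionic-cloud lifetime}\label{sec:r}

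Our main result concerns the radiation emitted during $0\le t\le T$. To first order in $\omega\vec R$, it contains a mode with a quadrature whose variance is $e^{-2r}$ times the vacuum value, where
\begin{equation}\label{main}
\boxed{\;\sinh r=\frac{22}{21\,C}\,\frac{a_\mu^{-13}}{\nu(L)},\qquad L=\ln\Big(1+\frac T\tau\Big).\;}
\end{equation}
Here $\nu=q^2+\frac14$, and $q$ is the smallest positive root of
\begin{equation}\label{root}
q\tan\frac{qL}2+\tilde q\tanh\frac{\tilde qL}2=0,\qquad\tilde q^{\,2}=q^2+\tfrac12 .
\end{equation}
This variance is the same for every initial state of the centre of mass. No quadrature has a smaller variance for all such states.

To derive this, expand $\beta$ to first order in $\vec R$. The three components of $\vec R$ couple to the three orthogonal angular modes $n_iu$, and the three problems decouple. All other modes stay coherent. We treat $v=n_zu/s$, which by \eqref{moments} has the largest coupling. Define
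\begin{equation}
X=a[v]+a^\dagger[v],\qquad Y=-i\big(a[v]-a^\dagger[v]\big),\qquad\gamma(t)=s\,\omega\sqrt{\Gamma(t)} .
\end{equation}
In the vacuum, $X$ and $Y$ are white noises of unit strength with vanishing symmetrised correlation. Equations \eqref{eom} become
\begin{equation}\label{lin}
X_{\rm out}=X_{\rm in},\qquad Y_{\rm out}=Y_{\rm in}-2\gamma Z,\qquad\mathcal M\ddot Z=-\gamma X_{\rm in}.
\end{equation}

A general quadrature of this channel, and its variance in vacuum units, are
\begin{equation}
Q=\int_0^Tdt\,(fX_{\rm out}+gY_{\rm out}),\qquad V=\frac{{\rm Var}\,Q}{\|f\|^2+\|g\|^2},
\end{equation}
with real $f,g\in L^2(0,T)$. Let $F$ solve $\ddot F=\gamma g$ with $F(T)=\dot F(T)=0$, and put $Kg=2\gamma F/\mathcal M$. Integrating $\int\ddot FZ\,dt$ twice by parts gives
\begin{equation}
Q=\int_0^Tdt\,\big[(f+Kg)X_{\rm in}+gY_{\rm in}\big]+2\dot F(0)Z(0)-2F(0)\dot Z(0).
\end{equation}
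The initial data are independent of the incoming vacuum, so
\begin{equation}\label{var}
{\rm Var}\,Q=\|f+Kg\|^2+\|g\|^2+4\,{\rm Var}\big[\dot F(0)Z(0)-F(0)\dot Z(0)\big].
\end{equation}
The last term can be made arbitrarily large by a choice of initial state, unless $F(0)=\dot F(0)=0$, in which case it vanishes. We therefore require $F$ to be \emph{clamped}: $F$ and $\dot F$ vanish at both ends of the interval.

Fix such a $g$, and write $\|Kg\|=l\|g\|$ and $\|f\|=b\|g\|$. At fixed $b$, the variance is least when $f$ is antiparallel to $Kg$. Then
\begin{equation}
V=\frac{(l-b)^2+1}{b^2+1}.
\end{equation}
This is the Rayleigh quotient of a $2\times2$ matrix with determinant $1$ and trace $2+l^2$. Setting $l=2\sinh r$, its minimum is $e^{-2r}$, attained at $b=e^r$. It remains to maximise $l$, which gives
\begin{equation}\label{variational}
\sinh^2r=\max_{F\ {\rm clamped}}\;\frac{\int_0^T\gamma^2F^2\,dt}{\mathcal M^2\int_0^T\ddot F^2\gamma^{-2}\,dt}.
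\end{equation}
So far the emission rate has been arbitrary.

For the cloud, $\gamma=\gamma_0/y$ with $y=1+t/\tau$. Substitute $F=y^{1/2}\phi(x)$ with $x=\ln y\in[0,L]$. Then $d^2F/dy^2=y^{-3/2}(\phi''-\phi/4)$, and \eqref{variational} becomes
\begin{equation}\label{nu}
\sinh r=\frac{\gamma_0^2\tau^2}{\mathcal M\nu},\qquad\nu^2=\min_{\phi\ {\rm clamped}}\frac{\int_0^L(\phi''-\phi/4)^2dx}{\int_0^L\phi^2dx}.
\end{equation}
By \eqref{rate}, $\gamma_0^2\tau^2/\mathcal M=2s^2\epsilon\mu_b\tau=22a_\mu^{-13}/(21C)$, which is the prefactor in \eqref{main}.

The numerator in \eqref{nu} equals $\int(\phi''^2+\frac12\phi'^2+\frac1{16}\phi^2)\,dx$, so $\nu>\frac14$. The minimiser is the lowest clamped eigenfunction of $(\partial_x^2-\frac14)^2\phi=\nu^2\phi$, and can be taken even or odd about $x=L/2$. The even solutions that vanish at the ends are
\begin{equation}\label{mode}
\phi=\frac{\cos q(x-L/2)}{\cos(qL/2)}-\frac{\cosh\tilde q(x-L/2)}{\cosh(\tilde qL/2)},
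\end{equation}
and the condition $\phi'(L)=0$ is \eqref{root}. Its first root has $\pi<qL<2\pi$. The odd solutions require $q\cot(qL/2)=\tilde q\coth(\tilde qL/2)$. This has no root with $qL<2\pi$, where the left side is below $2/L$ and the right side is above it. This completes the derivation of \eqref{main}, and \eqref{mode} gives the squeezed mode explicitly.

There is no need to solve \eqref{root} numerically. For a clamped uniform beam, $\min\|\phi''\|/\|\phi\|=k_1^2/L^2$, where $k_1\simeq4.730$ is the first positive root of $\cos k\cosh k=1$. The expanded numerator and the triangle inequality give, respectively, the two bounds
\begin{equation}\label{nubounds}
\frac{k_1^2}{L^2}\le\nu\le\frac{k_1^2}{L^2}+\frac14 .
\end{equation}
Three consequences are
\begin{align}
\sinh r&\simeq\frac{11}{21k_1^2}\,\frac{\omega\mathcal PT^2}{\mathcal M}&&(T\ll\tau),\label{short}\\
\sinh r&\simeq0.90\,a_\mu^{-13}&&(T=\tau),\label{half}\\
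\sinh r&\to\frac{88}{21C}\,a_\mu^{-13}\simeq169\,a_\mu^{-13}&&(T/\tau\to\infty).\label{sat}
\end{align}
Equation \eqref{short} explains the size of the effect. The fraction of mass radiated, $\mathcal PT/\mathcal M$, is multiplied by the accumulated phase $\omega T$. The BH stays behind and keeps a record of all earlier kicks, whereas the pairs of section~\ref{sec:model} escape. The cloud mass drops out of \eqref{half}, because a lighter cloud lives longer. Equation \eqref{sat} is the supremum over $T$ in the linear theory.

The squeezed mode has annihilation operator $A\propto\int dt\,(f-ig)\,a_{\rm out}[v]$. By the uncertainty relation, its conjugate quadrature has variance $V'\ge1/V$. Its occupation, after subtraction of any coherent part, therefore obeys
\begin{equation}\label{N}
\langle N_{gr}\rangle\equiv\langle A^\dagger A\rangle-|\langle A\rangle|^2=\tfrac14(V+V'-2)\ge\sinh^2r .
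\end{equation}
For the benchmark with $\mathcal M=10M_\odot$, the line is at $650$~Hz, and $\tau\simeq4\times10^{16}/\mu_b\simeq6\times10^5$~yr. From \eqref{main} and \eqref{nubounds} we obtain:
\begin{center}
\begin{tabular}{lccc}
\hline
$T$&$r$&$e^{-2r}$&$\sinh^2r$\\
\hline
$1$ yr&$4.6$&$1\times10^{-4}$&$2\times10^{3}$\\
$10^{16}/\mu_b$&$28.2$&$3\times10^{-25}$&$9\times10^{23}$\\
$\tau$&$30.5$&$3\times10^{-27}$&$8\times10^{25}$\\
\hline
\end{tabular}
\end{center}
The middle row uses the duration adopted in~\cite{Review}.\footnote{Ref.~\cite{Review} quotes $\kappa^2N_{2p}\mu_b^2\approx10^{-5}$, which corresponds to the much lighter cloud $\epsilon\simeq4\times10^{-6}$. Even then, \eqref{short} with $\mu_bT=10^{16}$ gives $\sinh^2r\simeq3\times10^{10}$. Equation \eqref{half} is unaffected.}

Such small variances call for control of the linearisation. Define
\begin{equation}\label{delta}
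\delta=\omega\sup_{t\le T}\langle|\vec R(t)|^6\rangle^{1/6},\qquad\bar n=\int_0^T\Gamma\,dt .
\end{equation}
Appendix~\ref{app:lin} shows that, under the full Hamiltonian \eqref{H}, the same quadrature satisfies
\begin{equation}\label{err}
V\le e^{-2r}\Big(1+2\delta\sinh r+\tfrac13\sqrt{\bar n}\,\delta^3\Big)^2 .
\end{equation}
In the last row of the table, $\bar n\simeq2\times10^{76}$, and the recoil itself contributes less than $10^{-23}$ to $\delta$. The corrections stay at or below a few per cent for any initial state with $\delta\lesssim10^{-15}$.

\section{Quantum features of the annihilation line without a phase reference}\label{sec:count}

A quadrature is defined relative to the phase of the cloud, and a cloud grown from vacuum fluctuations has a random phase~\cite{Fu}. The condition on $\delta$ in \eqref{err} is also restrictive. We now show that the non-classical character of the radiation depends on neither point. Nothing is linearised in this section.

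Let $o(t)$ be a Hermitian operator on the direction and helicity of one graviton. Consider the sum of $o$ over all emitted gravitons, and its shot noise:
\begin{equation}
O=\int_0^Tdt\,(a_{\rm out},o\,a_{\rm out}),\qquad S=\int_0^Tdt\,\langle(a_{\rm out},o^2a_{\rm out})\rangle .
\end{equation}
Both are insensitive to the carrier phase. A coherent state has ${\rm Var}\,O=S$, so every mixture of coherent states has ${\rm Var}\,O\ge S$. We shall construct an $o$ for which
\begin{equation}\label{witness}
\frac{{\rm Var}\,O}S\le\frac1{(\varrho-1)^2},\qquad\varrho^2=\frac{20}{33}\,\frac{\sinh^2r}{1+7\delta^2/5},
\end{equation}
whenever $\varrho>1$, with $r$ given by \eqref{main}. For $T=\tau$ and $\delta\ll1$, the benchmark value is $2\times10^{-26}$. An uncertainty in position as large as the reduced wavelength, $\delta=1$, raises it only by a factor $2.4$.

Introduce the Hermitian operator
\begin{equation}
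B=i\big[(1-n_z^2)\,\partial_{n_z}-n_z\big],
\end{equation}
acting on each helicity component at fixed $\varphi$. Physically, $B/\omega$ is the $z$ component of the impact parameter of the graviton. Differentiating $\beta$ with the help of \eqref{u} gives
\begin{equation}
(B\beta)_\pm=\big[\,i(\pm2-3n_z)+\omega(Z-n_z\,\vec n\cdot\vec R)\,\big]\beta_\pm .
\end{equation}
From \eqref{moments} we have $\overline{(\pm2-3n_z)^2}=4-8+\frac{33}7=\frac57$. Also $|Z-n_z\vec n\cdot\vec R|\le|\vec R|$. Hence
\begin{equation}\label{avgs}
(\beta,n_z\beta)=0,\qquad(\beta,B\beta)=(1-s^2)\,\Gamma\omega Z,\qquad\langle(B\beta,B\beta)\rangle\le\Gamma\big(\tfrac57+\delta^2\big).
\end{equation}

Take the maximiser $F$ of \eqref{variational}, and choose
\begin{equation}
o=f_1n_z+g_1B,\qquad f_1=(1-s^2)\frac{\omega F}{\mathcal M},\qquad g_1=\frac{\ddot F}{\omega\Gamma}.
\end{equation}
Since $a_{\rm in}|\psi\rangle=0$, the first equation in \eqref{eom} implies
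\begin{equation}
O|\psi\rangle=\int dt\,\big\{a_{\rm in}^\dagger[o\beta]+(\beta,o\beta)\big\}|\psi\rangle .
\end{equation}
The second term is evaluated using \eqref{avgs}, two integrations by parts, and the second equation in \eqref{eom}:
\begin{equation}
\int dt\,(\beta,o\beta)|\psi\rangle=(1-s^2)\int dt\,F\ddot Z\,|\psi\rangle=-\int dt\,f_1\,a_{\rm in}^\dagger[n_z\beta]\,|\psi\rangle .
\end{equation}
It cancels the $f_1$ part of the first term exactly, leaving
\begin{equation}\label{exact}
O|\psi\rangle=\int dt\,g_1\,a_{\rm in}^\dagger[B\beta]\,|\psi\rangle .
\end{equation}
Thus $\langle O\rangle=0$, and \eqref{ito} gives
\begin{equation}
{\rm Var}\,O=\int dt\,g_1^2\,\langle(B\beta,B\beta)\rangle\le\big(\tfrac57+\delta^2\big)\int\Gamma g_1^2\,dt .
\end{equation}

On the other hand, $S=\int dt\,\langle(o\beta,o\beta)\rangle$. The triangle inequality applied to $o\beta=f_1n_z\beta+g_1B\beta$ yields
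\begin{equation}
\sqrt S\ge\Big(s^2\int\Gamma f_1^2\,dt\Big)^{1/2}-\sqrt{{\rm Var}\,O}.
\end{equation}
Finally, by \eqref{variational},
\begin{equation}
\frac{s^2\int\Gamma f_1^2\,dt}{\int\Gamma g_1^2\,dt}=\frac{(1-s^2)^2}{s^2}\,\sinh^2r=\frac{100}{231}\sinh^2r .
\end{equation}
The last three equations prove \eqref{witness}.

The argument also tolerates a quantum pump. Replace $\sqrt\Gamma$ in \eqref{H} by an operator $J(t)$ of the cloud, whose internal dynamics may include phase diffusion and exchange with the horizon. The phase of $J$ cancels in all the products above. Let $\sigma$ be the supremum over $t$ of $\langle(J^\dagger J/\Gamma-1)^4\rangle^{1/4}$. The only new term in \eqref{exact} is
\begin{equation}
(1-s^2)\,\omega\int dt\,g_1\,(J^\dagger J-\Gamma)\,Z\,|\psi\rangle .
\end{equation}
By H\"older's inequality its norm is at most $\sigma\delta\sqrt{\bar n}\,(\int\Gamma g_1^2dt)^{1/2}$. For flux fluctuations at the Poisson level, $\sigma\sim\bar n^{-1/2}$, this is comparable to the $\delta$-dependent term already present.

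\section{Corrections, external noise and detection}\label{sec:noise}

The preceding results are derived for the Hamiltonian \eqref{H}. We now discuss what lies outside it. Apart from \eqref{floor}, this section contains physical arguments and estimates, not proofs.

One may wonder how a cancellation to one part in $10^{13}$ can survive corrections of order $\epsilon$ or $a_\mu$. It rests on two exact principles. Translation invariance says that $Y_{\rm out}+2\gamma Z$ is the phase quadrature referred to the instantaneous position of the source, which carries only rest-frame noise. Momentum balance expresses $Z$, up to initial data, in terms of the \emph{outgoing} field. This combination is therefore an observable of the radiation alone. Corrections to the mass, frequency or angular pattern deform its mode function, but do not remove it. The squeezing is degraded if noise is added to the rest-frame field, or if momentum is exchanged with something unobserved.

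Both effects are easily included in \eqref{lin}. Suppose the incoming modes are thermal with occupation $n_{\rm in}$. Suppose also that an independent white-noise force acts on the system, with $\eta$ times the spectral density $\gamma^2$ of the graviton recoil. The first two terms of \eqref{var} are multiplied by $2n_{\rm in}+1$, and a term $\eta\|Kg\|^2$ is added. Since $\|Kg\|<\|f\|$ for the optimal quadrature,
\begin{equation}\label{floor}
V\le(2n_{\rm in}+1)\,e^{-2r}+\eta .
\end{equation}
The occupation bound \eqref{N} continues to hold, because added noise cannot lower either variance.

Even an isolated cloud has $\eta\neq0$. Hawking quanta and graviton pairs are negligible beside the $10^{76}$ gravitons of the line. More important is the conversion of three bound axions into one relativistic axion, studied for quartic couplings in~\cite{Baryakhtar}. It is of higher order than the processes kept here or in~\cite{DMSV,Review}. Its amplitude contains a factor $a_\mu^{5/2}$ for each wavefunction, and one more power of $a_\mu$ from the cusp at the origin. With an effective gravitational coupling of order $G\mu_b^2$, its rate scales as $(G\mu_b^2)^2N_{2p}^3a_\mu^{17}\mu_b$. This suggests $\eta\sim\epsilon a_\mu^6\sim10^{-8}$, with a coefficient that we have not computed. Such a floor would leave the first row of the table intact, and would limit the other two to about $80$~dB of noise reduction.

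A real BH is also exposed to accretion, stellar forces and background GW. We do not claim that $\eta$ and $n_{\rm in}$ are small in any particular environment. In addition, $T$ must not exceed the period during which a single level dominates the cloud.

Finally, strong squeezing at the source does not imply detectability. A terrestrial detector couples to a minute part of the mode $v$, and the observable reduction below vacuum noise is suppressed accordingly~\cite{Carney,Miyauchi,Bao}. A related obstruction for back-to-back pairs is given in~\cite{Fang}. The bound $r<41$ of~\cite{Hertzberg} refers to a differently defined mode, and we infer no constraint on the cloud from it.

\section{Conclusions and Outlook}\label{sec:concl}

We have shown that the annihilation line of an isolated axionic cloud is strongly squeezed once the BH is allowed to recoil. The optimal state-independent squeezing parameter is given in closed form by \eqref{main}. For $a_\mu=0.1$ it reaches $r\simeq30.5$ in one half-life, with at least $8\times10^{25}$ gravitons in the squeezed mode. The radiation also violates an inequality obeyed by all classical ensembles, whether or not its phase is known. The previously studied pair kernel, by comparison, squeezes no mode by more than $\frac12\epsilon a_\mu^4$.

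The variational formula \eqref{variational} uses only the emission rate, frequency, angular pattern and mass of the source. It should therefore apply to other long-lived emitters, including vector clouds. For scalar clouds, the main outstanding calculation is the coefficient of the three-axion process, which we expect to set the ultimate variance of the graviton field alone.

\appendix

\section{A lifetime-independent bound on the pair-production kernel}\label{app:pair}

With $I=(\lambda,\vec k)$, $J=(\lambda',\vec k')$ and quantisation volume $\mathcal V$, the kernel of~\cite{DMSV,Review} is
\begin{equation}
\mathcal G_{IJ}=-\frac{i\kappa^2N_{2p}}{4\mu_b\mathcal V\sqrt{kk'}}\,e^I_{im}e^J_{mj}\int_{-T/2}^{T/2}\!dt\int d^3x\;e^{i(k+k'-2\mu_b)t-i(\vec k+\vec k')\cdot\vec x}\,\partial_i\Psi_{2p}\,\partial_j\Psi_{2p},
\end{equation}
where $e^{\lambda*}_{ij}e^{\lambda'}_{ij}=2\delta_{\lambda\lambda'}$. It comes from the two-axion, two-graviton contact vertex. Our bound concerns this kernel, and we do not add exchange diagrams to it.

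As $\mathcal G$ is complex symmetric, its largest singular value is the supremum of $|w^T\mathcal Gw|$ over unit vectors $w$. Define the free wave $\chi_{ij}=\sum_Iw_I(2\mathcal Vk)^{-1/2}e^I_{ij}\,e^{ikt-i\vec k\cdot\vec x}$. Then, for $\mathcal V\to\infty$,
\begin{equation}\label{A1}
|w^T\mathcal Gw|\le\frac{\kappa^2N_{2p}}{2\mu_b}\;\sup_{\vec x}\big(|\vec x|^2|\nabla\Psi_{2p}|^2\big)\int_{-\infty}^\infty dt\int d^3x\,\frac{\sum_{ij}|\chi_{ij}|^2}{|\vec x|^2}.
\end{equation}

The last integral is controlled by a smoothing estimate of Kato type~\cite{Kato}, which we derive for completeness. Each Cartesian component has the form
\[
\chi=\int\frac{d^3k}{(2\pi)^{3/2}\sqrt{2k}}\,W(\vec k)\,e^{ikt-i\vec k\cdot\vec x},\qquad\sum_{ij}\|W_{ij}\|^2=2 .
\]
Expand $W$ in spherical harmonics and apply Plancherel's theorem in $t$. Using $\int_0^\infty j_\ell^2(kx)\,dx=\pi/[2k(2\ell+1)]$, we find
\begin{equation}
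\int dt\,d^3x\,\frac{|\chi|^2}{|\vec x|^2}=\sum_{\ell m}\frac\pi{2\ell+1}\int dk\,k^2|W_{\ell m}|^2\le\pi\|W\|^2 .
\end{equation}
The integral in \eqref{A1} is thus at most $2\pi$.

With $\rho=|\vec x|/r_0$, the wavefunction \eqref{psi} gives
\begin{equation}
|\vec x|^2|\nabla\Psi_{2p}|^2=\frac{\rho^2e^{-\rho}}{64\pi r_0^3}\Big[2+\Big(\frac{\rho^2}4-\rho\Big)\sin^2\theta\Big]\le\frac{e^{-4}}{\pi r_0^3}.
\end{equation}
Here the bracket is at most $2$ for $\rho\le4$ and at most $\rho^2/4$ for $\rho\ge4$. We also used $2\rho^2e^{-\rho}\le8e^{-2}<64e^{-4}$ and $\rho^4e^{-\rho}/4\le64e^{-4}$. Inserting both bounds in \eqref{A1}, with $GN_{2p}\mu_b^2=\epsilon a_\mu$, proves \eqref{pairbound}.

\section{Accuracy of the linearised recoil equations}\label{app:lin}

Because the emission pattern is even in $\vec n$,
\[
(v,\beta)=-\frac{i\sqrt\Gamma}s\;\overline{n_z\sin(\omega\vec n\cdot\vec R)} .
\]
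Thus $X_{\rm out}=X_{\rm in}$ holds exactly, and
\begin{equation}
Y_{\rm out}=Y_{\rm in}-2\gamma Z+E,\qquad|E|\le\tfrac13\sqrt\Gamma\,(\omega|\vec R|)^3 .
\end{equation}
The bound on $E$ follows from $|\sin x-x|\le|x|^3/6$ and $\overline{|n_z|}\le s$.

For clamped $F$, the exact force in \eqref{eom} gives
\begin{equation}
-2\int dt\,\gamma gZ\,|\psi\rangle=\int dt\,(Kg)\,a_{\rm in}^\dagger\big[v\,e^{-i\omega\vec n\cdot\vec R}\big]|\psi\rangle .
\end{equation}
The linear theory replaces the exponential by $1$. By \eqref{ito}, the error has norm at most $\delta\|Kg\|=2\delta\sinh r\,\|g\|$. By the Cauchy--Schwarz inequality, $\int dt\,gE|\psi\rangle$ has norm at most $\frac13\delta^3\sqrt{\bar n}\,\|g\|$. The linear approximation to $Q|\psi\rangle$ has norm at least $\|g\|$, by \eqref{var}. The triangle inequality, together with ${\rm Var}\,Q\le\|Q|\psi\rangle\|^2$, now gives \eqref{err}.

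It remains to estimate $\delta$. The recoil part of $\vec R$ is a sum of independent kicks $-\omega\vec n(t-t')/\mathcal M$, occurring at the rate $\Gamma(t')$. For $t\le\tau$ its second moment obeys
\begin{equation}
\omega^2\langle|\vec R|^2\rangle_{\rm recoil}\le\frac{\omega^4\Gamma_0\tau^3}{3\mathcal M^2}=\frac83\,\frac{(\epsilon\mu_b\tau)^2}{N_{2p}}\simeq5\times10^{-48},
\end{equation}
where $N_{2p}\simeq8\times10^{76}$ for the benchmark. Higher cumulants are suppressed by powers of $\bar n$. The sixth moment is therefore at most about $15$ times the cube of the second, and the contribution to $\delta$ is below $10^{-23}$. The free spreading of an initial wave packet of width $\sqrt{\tau/\mathcal M}$ is smaller still.

\end{document}
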